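# An elementary proof of sharp ill-posedness for periodic KdV and mKdV

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molinet proved that the solution map of periodic KdV is discontinuous in $H^s$, $s<-1$, at every smooth mean-zero datum. He also proved that the solution maps of focusing and defocusing mKdV are discontinuous in $H^s$, $s<0$, at every smooth nonconstant datum. We give a short proof of the whole theorem, including its weak-topology form. The proof rests on one identity, checked by the chain rule, and uses no dispersive estimate or spectral theory.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and write $\langle f\rangle=\frac1{2\pi}\int_{\mathbb T}f\,dx$. Let $H^\infty$ be the space of smooth real functions on $\mathbb T$, and $H^\infty_0$ its mean-zero subspace. We consider

$$w_t+w_{xxx}=6ww_x, \tag{KdV}$$

$$u_t+u_{xxx}=6\sigma u^2u_x,\qquad \sigma=\pm1. \tag{mKdV}$$

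The sign $\sigma=1$ is defocusing and $\sigma=-1$ is focusing.

We take one classical fact about these equations for granted, and it is needed to state the theorem: each datum in $H^\infty$ generates a unique solution in $C^\infty(\mathbb R\times\mathbb T)$ (see, for example, [1]). All solutions below are of this kind. Integration by parts shows that their $L^2$ norms are conserved.

**Theorem 1.** *Let $T>0$ and $Q=(0,T)\times\mathbb T$.*

*(a) For every $w_0\in H_0^\infty$ there are $w_{0,n}\in H_0^\infty$ with $w_{0,n}\rightharpoonup w_0$ in $H^{-1}$ whose KdV solutions $w_n$ do not converge in $\mathcal D'(Q)$ to the solution with datum $w_0$. If $w_0\ne0$, one can arrange that $w_n\to0$ in $\mathcal D'(Q)$.*

*(b) Let $\sigma=\pm1$ and let $u_0\in H^\infty$ be nonconstant. Let $u_{0,n}\in H^\infty$ be any sequence converging to $u_0$ weakly but not strongly in $L^2$, for example $u_0+\cos nx$. Then the mKdV solutions $u_n$ do not converge in $\mathcal D'(Q)$ to the solution with datum $u_0$.*

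The embeddings $H^{-1}\subset H^s$ for $s<-1$, and $L^2\subset H^s$ for $s<0$, are compact. So Theorem 1 immediately gives Molinet's theorem [11, Theorem 1.1]:

**Corollary 2.** *Let $T>0$.*

*(i) For $s<-1$, the KdV solution map $(H_0^\infty,\|\cdot\|_{H^s})\to\mathcal D'(Q)$ is discontinuous at every point.*

*(ii) For $s<0$ and either sign $\sigma$, the mKdV solution map $(H^\infty,\|\cdot\|_{H^s})\to\mathcal D'(Q)$ is discontinuous at every nonconstant function.*

The three refinements in [11, Remark 1.1] also follow. Two of them assert discontinuity for the weak topologies of $H^{-1}$ and $L^2$, and are contained in Theorem 1. The third says that the time-$t$ maps of mKdV, from weak $L^2$ to $\mathcal D'(\mathbb T)$, cannot be continuous at a nonconstant $u_0$ for all $t\in(0,T)$. If they were, $L^2$ conservation and dominated convergence would give convergence in $\mathcal D'(Q)$, contrary to (b).

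### Previous work

The exponents are sharp. Kappeler and Topalov proved well-posedness of KdV in $H^{-1}$ [8] and of defocusing mKdV in $L^2$ [7]. Killip and Vişan [9] gave another proof for KdV, and Forlano [3] treated mKdV with both signs.

Molinet's proof [11] establishes an a priori bound at $L^2$ regularity in Bourgain spaces on frequency-dependent time intervals. This requires bilinear and trilinear estimates and a rescaling argument. Further multilinear estimates are used to pass to weak limits in the cubic nonlinearity and in the Miura map. The KdV part also uses the bijectivity of the Riccati map, which comes from spectral theory.

There are later ill-posedness results of other kinds. Kappeler and Molnar [6] treat defocusing mKdV in Fourier–Lebesgue spaces through its frequency map. Schippa [15] proves nonexistence for mKdV in negative Sobolev spaces using short-time Strichartz estimates. Carles [2] obtains norm inflation for KdV by WKB analysis. I know of no other proof of the full Corollary 2, and the recent papers [3, 14] cite [11] for sharpness.

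### What is new

The contribution is the proof. It also yields the two extra assertions in Theorem 1: convergence to zero in (a), and the arbitrary sequence in (b).

The difficulty in [11] is that an $L^2$ bound does not control $u^3$. We work instead with exponentials of a primitive of $u$, whose evolution involves only $u^2$. There are two such exponentials, with opposite exponents, and both parts of the theorem come from comparing them. For KdV this gives a direct estimate (Proposition 4). For mKdV it gives a rigidity statement (Proposition 5).

No rough solution is constructed. In particular, Molinet's separate existence theorem for weak solutions [11, Theorem 1.2] is neither used nor reproved.

The identity for the exponentials is classical. For $\sigma=-1$ it is the equation for the unit tangent in the Goldstein–Petrich curve flow [5]. For $\sigma=1$ it is a squared-eigenfunction identity, related to the Green's function identities used at low regularity in [4, 9, 14]. From Molinet [11, 12, 13] I take the ideas of adding high-frequency mass and of exploiting the failure of weak continuity of the Miura map.

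## 2. The identity

Let $u$ solve (mKdV), and let $f$ be a real primitive of $u(0)$ on $\mathbb R$. Put

$$U(t,x)=f(x)+\int_0^t(2\sigma u^3-u_{xx})(\tau,x)\,d\tau .$$

Then $U_x=u$, and $U$ is periodic in $x$ if $f$ is.

**Lemma 3.** *If $a\in\mathbb C$ and $a^2=4\sigma$, then $\rho=e^{aU}$ satisfies*

$$\rho_t+\rho_{xxx}=6\sigma(u^2\rho)_x. \tag{1}$$

*Proof.* We have

$$\rho_t=(2\sigma au^3-au_{xx})\rho,\qquad \rho_{xxx}=(au_{xx}+3a^2uu_x+a^3u^3)\rho .$$

Their sum is $6\sigma(2uu_x+au^3)\rho=6\sigma(u^2\rho)_x$. ∎

## 3. KdV

Write $\mathcal A=\partial_t+\partial_x^3$. We show that when $f$ is uniformly small, the KdV solution with datum $f''+(f')^2-\langle (f')^2\rangle$ is weakly close to the linear solution with datum $f''$. The quadratic part of the datum is forgotten, even if it is large.

**Proposition 4.** *Let $f\in H^\infty$, set*

$$\varepsilon=\|f\|_{L^\infty},\qquad c=\langle (f')^2\rangle,\qquad \beta=\varepsilon+\varepsilon^{1/2}c^{1/4},$$

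*and assume $\beta\le1$. Let $w$ solve (KdV) with $w(0)=f''+(f')^2-c$, and let $Z$ solve $\mathcal AZ=0$ with $Z(0)=f$. Then for every $\phi\in C_c^\infty(Q)$,*

$$\Big|\iint_Q(w-Z_{xx})\phi\Big|\le C_\phi\,(\varepsilon^2+c\beta), \tag{2}$$

*where $C_\phi$ depends only on $\phi$ and $T$.*

*Proof.* Let $u$ solve (mKdV) with $\sigma=1$ and $u(0)=f'$, and let $U$ be as in Section 2. Set

$$V(t,x)=U(t,x-6ct),\qquad v=V_x .$$

These functions are periodic in $x$, with $V(0)=f$ and $\langle v(t)^2\rangle=c$. In this moving frame, (mKdV) and (1) become

$$\mathcal Av=6(v^2-c)v_x,\qquad \mathcal A\,e^{\pm2V}=6\big((v^2-c)e^{\pm2V}\big)_x. \tag{3}$$

For $q=v_x+v^2-c$, direct differentiation gives Miura's identity [10]:

$$\mathcal Aq-6qq_x=(\partial_x+2v)\big(\mathcal Av-6(v^2-c)v_x\big)=0.$$

Since $q(0)=w(0)$, uniqueness gives

$$w=V_{xx}+v^2-c. \tag{4}$$

*Step 1: $V$ stays small.* By (3), both means $\langle e^{\pm2V}\rangle$ are conserved, and hence so is $\langle\sinh^2V\rangle$. As $\varepsilon\le1$, at every time we have

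$$\langle V^2\rangle\le\langle\sinh^2V\rangle=\langle\sinh^2f\rangle\le2\varepsilon^2,$$

$$\|V\|_{L^\infty}^2\le\langle V^2\rangle+2\|V\|_{L^2}\|v\|_{L^2}\le C\beta^2.$$

Since $\beta\le1$, Taylor's formula gives, with an absolute constant and at every time,

$$\|e^{\pm2V}-1\mp2V\|_{L^1}\le C\varepsilon^2,\qquad \|(v^2-c)(e^{\pm2V}-1)\|_{L^1}\le Cc\beta. \tag{5}$$

*Step 2: compare the two signs.* Put $E=\varepsilon^2+c\beta$. Let $\psi\in C^\infty([0,T]\times\mathbb T)$ satisfy $\psi(T)=0$. For smooth $h$ define

$$\Lambda(h)=-\iint_Q(\mathcal Ah)\psi=\int_{\mathbb T}h(0)\psi(0)+\iint_Qh\,\mathcal A\psi .$$

Then $\Lambda(1)=\Lambda(Z)=0$, and $|\Lambda(h)|\le C_\psi\sup_{0\le t\le T}\|h(t)\|_{L^1}$. By (3),

$$\Lambda(e^{\pm2V})=6\iint_Q(v^2-c)e^{\pm2V}\psi_x .$$

Using (5) on the two sides, we get

$$\pm2\Lambda(V)=6\iint_Q(v^2-c)\psi_x+O_\psi(E).$$

Subtract and add these two relations. Since $\Lambda(V)=\Lambda(V-Z)$ and $V(0)=Z(0)$, the result is

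$$\iint_Q(V-Z)\,\mathcal A\psi=O_\psi(E),\qquad \iint_Q(v^2-c)\psi_x=O_\psi(E). \tag{6}$$

*Step 3: choose $\psi$.* By (4) and $\langle v^2-c\rangle=0$,

$$\iint_Q(w-Z_{xx})\phi=\iint_Q(V-Z)\phi_{xx}+\iint_Q(v^2-c)(\phi-\langle\phi\rangle).$$

Apply the first estimate in (6) to $\psi_1$ and the second to $\psi_2$, where

$$\psi_1(t)=-\int_t^Te^{-(t-\tau)\partial_x^3}\phi_{xx}(\tau)\,d\tau,\qquad \psi_2(t,x)=\int_0^x\big(\phi(t,y)-\langle\phi(t)\rangle\big)\,dy .$$

Both functions are smooth and periodic, vanish at $t=T$, and are independent of $f$. They satisfy $\mathcal A\psi_1=\phi_{xx}$ and $\partial_x\psi_2=\phi-\langle\phi\rangle$. This proves (2). ∎

**Proof of Theorem 1(a).** We will choose $g\in H^\infty$ and $K>0$ so that

$$m:=K+w_0-g''-(g')^2>0\quad\text{on }\mathbb T .$$

Given such a choice, define

$$f_n=g+\frac{\sqrt{2m}}{n}\sin nx,\qquad c_n=\langle (f_n')^2\rangle,\qquad w_{0,n}=f_n''+(f_n')^2-c_n\in H_0^\infty .$$

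Uniformly in $x$, we have $f_n\to g$ and $f_n'=g'+\sqrt{2m}\cos nx+O(1/n)$. By the Riemann–Lebesgue lemma,

$$f_n'\rightharpoonup g',\qquad (f_n')^2\rightharpoonup (g')^2+m=K+w_0-g''\qquad\text{in }L^2 .$$

Hence $c_n\to K$ and $w_{0,n}\rightharpoonup w_0$ in $H^{-1}$.

We apply Proposition 4 to $f_n$, writing $\varepsilon_n,\beta_n,Z_n$ for the corresponding quantities. Note that $\varepsilon_n\to\|g\|_{L^\infty}$. Also $Z_n(t)\to e^{-t\partial_x^3}g$ in $L^2$, uniformly in $t$, since the linear flow is unitary.

*Case $w_0\neq0$.* Take $g=0$ and $K=1+\|w_0\|_{L^\infty}$. Then $\varepsilon_n,\beta_n\to0$, so (2) gives $w_n\to0$ in $\mathcal D'(Q)$. The solution with datum $w_0$ is continuous up to $t=0$, so it is not identically zero on $Q$.

*Case $w_0=0$.* Fix $\phi=\chi(t)\cos(x+t)$, where $\chi\in C_c^\infty(0,T)$ and $\int\chi=1$. For $0<\delta<1$, take $g=\delta\cos x$ and $K=3\delta$. Then

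$$m=3\delta+\delta\cos x-\delta^2\sin^2x\ge\delta,\qquad e^{-t\partial_x^3}g=\delta\cos(x+t).$$

Moreover $\beta_n\to\delta+3^{1/4}\delta^{3/4}$, which is less than $1$ for small $\delta$. So (2) gives

$$\limsup_{n\to\infty}\Big|\iint_Qw_n\phi+\pi\delta\Big|\le C'_\phi\,\delta^{7/4},$$

with $C'_\phi$ independent of $\delta$. Fix $\delta$ so small that the right side is less than $\pi\delta$. Then $w_n$ does not converge to $0$, which is the solution with datum $w_0$. ∎

## 4. mKdV

Weak convergence in $L^2$ together with convergence of norms implies strong convergence. So Theorem 1(b) follows from the next statement.

**Proposition 5.** *Let $u_n$ and $u$ be smooth solutions of (mKdV), with $u_n(0)$ bounded in $L^2$ and $u(0)$ nonconstant. If $u_n\to u$ in $\mathcal D'(Q)$, then $\|u_n(0)\|_{L^2}\to\|u(0)\|_{L^2}$.*

*Proof.* By conservation, $\|u_n(t)\|_{L^2}\le M$ for some $M$ and all $n,t$. The numbers $\langle u_n^2-u^2\rangle$ are bounded and independent of $t$. Pass to any subsequence along which they converge, say to $\ell$. We must show that $\ell=0$.

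Along a further subsequence, $u_n^2-u^2$ converges weak-* to a finite signed measure $\mu$ on $Q$. Its spatial mean $\langle\mu\rangle$, taken as a distribution in $t$, is the constant $\ell$.

Regard all these objects as periodic on the line. For $a^2=4\sigma$ and $x,y\in\mathbb R$, put

$$P_n(t,x,y)=\int_y^xu_n(t,z)\,dz,\qquad F_n=e^{aP_n}=e^{aU_n(t,x)}e^{-aU_n(t,y)} .$$

Define $P$ and $F$ from $u$ in the same way. Using two points removes the time-dependent additive constant in $U_n$. Lemma 3, applied with $a$ and with $-a$, gives

$$(\partial_t+\partial_x^3+\partial_y^3)F_n=6\sigma\Big[\partial_x\big(u_n(t,x)^2F_n\big)+\partial_y\big(u_n(t,y)^2F_n\big)\Big]. \tag{7}$$

The pair $u,F$ satisfies the same equation.

*Step 1: along a subsequence, $P_n\to P$ locally uniformly.* Work on a box $B=[0,T]\times[-R,R]^2$. Constants may depend on $M$ and $R$.

By Cauchy–Schwarz, $|P_n(t,x,y)|\le M|x-y|^{1/2}$ when $|x-y|\le2\pi$. Hence, for $(x,y)$ in any bounded set, $P_n$ and $F_n$ are bounded and $\frac12$-Hölder in $(x,y)$, uniformly in $n$ and $t$.

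Mollifying $F_n$ in $(x,y)$ at scale $r\le1$ therefore changes it by at most $Cr^{1/2}$ on $B$. By (7) and the $L^1$ bound on $u_n(t)^2$, the mollified function has time derivative bounded by a constant $C_r$. Thus

$$|F_n(t,x,y)-F_n(t',x,y)|\le 2Cr^{1/2}+C_r|t-t'|\quad\text{on }B .$$

So the $F_n$ are equicontinuous. By Arzelà–Ascoli, a subsequence converges uniformly on every such box.

Since $|F_k|$ is uniformly bounded below on $B$, we get $F_n/F_k\to1$ uniformly there as $n,k\to\infty$. The function $a(P_n-P_k)$ is a continuous logarithm of $F_n/F_k$ on the connected set $B$, and it vanishes where $x=y$. For large $n,k$ it is therefore the principal logarithm. Hence $P_n$ is uniformly Cauchy on $B$.

Let $P_*$ be the limit. Since $u_n\to u$ in distributions, $\partial_x(P_*-P)=\partial_y(P_*-P)=0$. The continuous function $P_*-P$ also vanishes where $x=y$, so $P_*=P$. It follows that $F_n\to F$ locally uniformly, for both choices of $a$.

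*Step 2: pass to the limit.* In $\mathcal D'((0,T)\times\mathbb R^2)$ we have

$$u_n^2F_n-u^2F=u_n^2(F_n-F)+(u_n^2-u^2)F\longrightarrow\mu F,$$

whether $u_n,u,\mu$ are taken in the variables $(t,x)$ or $(t,y)$. Subtract the equation for $F$ from (7) and let $n\to\infty$. This gives

$$\partial_x\big(\mu(t,x)F\big)+\partial_y\big(\mu(t,y)F\big)=0 .$$

The function $F$ is smooth and nowhere zero, with $F_x=au(t,x)F$ and $F_y=-au(t,y)F$. Expanding and dividing by $F$, we obtain

$$(\mu'+au\mu)(t,x)+(\mu'-au\mu)(t,y)=0,$$

where $\mu'$ is the spatial derivative of $\mu$. Averaging over a period in $y$ gives

$$\mu'+a\big(u\mu-\langle u\mu\rangle\big)=0\quad\text{in }\mathcal D'(Q).$$

*Step 3: compare the two signs.* The last equation holds for both $a$ and $-a$. Therefore

$$\mu'=0,\qquad u\mu=\langle u\mu\rangle .$$

The first equation says that $\mu=\langle\mu\rangle=\ell$. The second then reads $\ell\,(u-\langle u\rangle)=0$ on $Q$. Since $u$ is continuous up to $t=0$ and $u(0)$ is nonconstant, $\ell=0$. ∎

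This completes the proof of Theorem 1 and Corollary 2.

## References

1. J. Bourgain, *Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. II. The KdV-equation*, Geom. Funct. Anal. 3 (1993), 209–262.
2. R. Carles, *Norm inflation and loss of regularity in negative Sobolev spaces for KdV and KP*, arXiv:2605.23698.
3. J. Forlano, *A remark on the well-posedness of the modified KdV equation in $L^2$*, arXiv:2205.13110.
4. J. Forlano, R. Killip and M. Vişan, *Invariant measures for mKdV and KdV in infinite volume*, preprint (2024).
5. R. E. Goldstein and D. M. Petrich, *The Korteweg–de Vries hierarchy as dynamics of closed curves in the plane*, Phys. Rev. Lett. 67 (1991), 3203–3206.
6. T. Kappeler and J.-C. Molnar, *On the wellposedness of the defocusing mKdV equation below $L^2$*, arXiv:1606.07052.
7. T. Kappeler and P. Topalov, *Global well-posedness of mKdV in $L^2(\mathbb T,\mathbb R)$*, Comm. Partial Differential Equations 30 (2005), 435–449.
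8. T. Kappeler and P. Topalov, *Global wellposedness of KdV in $H^{-1}(\mathbb T,\mathbb R)$*, Duke Math. J. 135 (2006), 327–360.
9. R. Killip and M. Vişan, *KdV is well-posed in $H^{-1}$*, Ann. of Math. 190 (2019), 249–305.
10. R. M. Miura, *Korteweg–de Vries equation and generalizations. I*, J. Math. Phys. 9 (1968), 1202–1204.
11. L. Molinet, *Sharp ill-posedness results for the KdV and mKdV equations on the torus*, Adv. Math. 230 (2012), 1895–1930; arXiv:1105.3601.
12. L. Molinet, *A note on ill posedness for the KdV equation*, Differential Integral Equations 24 (2011), 759–765.
13. L. Molinet, *On ill-posedness for the one-dimensional periodic cubic Schrödinger equation*, Math. Res. Lett. 16 (2009), 111–120.
14. Z. Ouyang, *Unconditional uniqueness of KdV and mKdV Green solutions at low regularity*, arXiv:2611.09885.
15. R. Schippa, *Refinements of Strichartz estimates on tori and applications*, arXiv:2312.06333.
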